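# Perfect simulation of infinite range particle systems without a high-noise condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galves, Garcia, Löcherbach and Orlandi decompose the rates of an infinite range particle system into finite range rates. They deduce perfect simulation when an update reads less than one site on average. We decompose the semigroup instead, and require only that this average be finite. A terminating backward sketch then exists if and only if the system is uniformly ergodic. For every translation invariant, exponentially ergodic system, the invariant measure is a finitary factor of an i.i.d. field. With slightly more integrability, exponential ergodicity is equivalent to coupling from the past with exponential tails, and Dobrushin's condition gives linear expected cost. The dimension and the colour space are arbitrary, and no monotonicity, reversibility or positivity of rates is assumed. For Gibbs measures in the Dobrushin region we also remove the moment assumption on the range.

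## 1. Introduction

### 1.1 Setting

Let $A$ be a standard Borel space of colours. Let $B(i,r)\subset\mathbb Z^d$ be the ball for the sup norm $|\cdot|$, with $B_r=B(0,r)$ and $B(i,-1)=\emptyset$. Total variation distance is denoted $\|\cdot\|$.

Each site $i$ carries an independent Poisson process of *updates* $(t,k,u)$ with intensity $dt\otimes\lambda_i\otimes du$. Here $\lambda_i$ is a probability on $\{0,1,\dots\}$ and $u\in[0,1]$. At an update, the colour of $i$ is redrawn, using $u$, from a kernel $\kappa_i^k(\eta,\cdot)$. This kernel depends only on the colours in $B(i,k)$ just before time $t$. We call $k$ the *range* of the update and $B(i,k)$ its *ball*. Put

$$\kappa_i=\sum_k\lambda_i(k)\kappa_i^k,\qquad m_p=\sup_i\sum_k(2k+1)^p\lambda_i(k).$$

Theorem 1 of [GGLO] puts every system with bounded rates satisfying their continuity condition into this form. One counts their range $-1$ as range $0$, adds idle updates, and rescales time. If $m_d<\infty$, the process is well defined (Section 2.1), and we write $P_t$ for its semigroup.

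For finite $F\subset\mathbb Z^d$ let

$$\delta_t(F)=\sup_{\eta,\zeta}\big\|P_t(\eta,\cdot)|_F-P_t(\zeta,\cdot)|_F\big\|.$$

The system is *uniformly ergodic* if $\delta_t(F)\to0$ for every $F$. It is *exponentially ergodic* if $\delta_t(B(i,L))\le CL^Ce^{-ct}$ for all $i$, $t$ and $L\ge1$. It satisfies *Dobrushin's condition* if

$$\sup_i\sum_{j\in\mathbb Z^d}\Gamma_{ij}<1,\qquad \Gamma_{ij}=\sup_{\eta=\zeta\text{ off }j}\|\kappa_i(\eta,\cdot)-\kappa_i(\zeta,\cdot)\|.$$

### 1.2 Previous results

The perfect simulation theorem of [GGLO] assumes the *high-noise condition*

$$\sup_i\sum_{k\ge0}|V_i(k)|\,\lambda_i(k)<1. \tag{HN}$$

This is their notation: $V_i(k)$ is an $\ell^1$ ball, and the remaining mass $\lambda_i(-1)$ belongs to updates that read nothing. Condition (HN) implies $m_d<\infty$ and uniform ergodicity. If the clock rates are bounded below, it also implies exponential ergodicity and Dobrushin's condition.

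De Santis and Lissandrelli [DL] optimised the choice of neighbourhoods. Other sufficient conditions for coupling from the past appear in [DP, BMM, BP, MST]. The strongest results I know that start from ergodicity or mixing are the following.

* Van den Berg and Steif [BS] treat *monotone* probabilistic cellular automata (PCA). Harel and Spinka [HS] treat monotone infinite range random fields.
* Spinka [S] proves that finite-valued *Markov* random fields with exponential weak spatial mixing are finitary factors of i.i.d. fields. Invariant measures of particle systems need not be Markov.
* Bérard [B] obtains coupling from the past from exponential ergodicity for PCA in *dimension one*, with finite range, finite alphabet and positive rates. He asks about higher dimensions and continuous time. He also leaves open whether the invariant measure itself is a finitary factor of a finite-valued i.i.d. field.

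For Ising models with couplings $O(|j|^{-\alpha})$ of arbitrary sign, Faipeur [F], following [GLO], obtains a finitary coding whose radius has tail $O(r^{d-\alpha})$. He needs $\alpha>2d$ and very high temperature, and notes that his method gives no finitary coding for $d<\alpha\le2d$.

### 1.3 New results

**Definition.** A *Kalikow decomposition of $P_T$* consists of an i.i.d. field $W=(W_i)$, a measurable map $\Phi(\eta,W)$, and a.s. finite integer-valued functions $K_i\ge-1$ and $R_i\ge\max(K_i,0)$ of $W$, such that:

1. $\Phi(\eta,W)$ has law $P_T(\eta,\cdot)$ for every $\eta$;
2. $\Phi(\eta,W)_i$ depends on $\eta$ only through $\eta_{B(i,K_i)}$;
3. $W_{B(i,r)}$ determines whether $R_i\le r$, and on that event it determines $K_i$ and the function $\eta\mapsto\Phi(\eta,W)_i$.

The decomposition is *equivariant* if it commutes with translations.

A *scheme* is a sequence of independent decompositions $(W^n,\Phi^n,K^n,R^n)$ of kernels $P_{T_n}$, with $T_n\ge1$. As in [GGLO], its *backward sketch* from a finite set $F$ is

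$$D_0=F,\qquad D_n=\bigcup_{j\in D_{n-1}}B(j,K^n_j).$$

Let $N_F=\inf\{n:D_n=\emptyset\}$ and $\tau_F=T_1+\dots+T_{N_F}$. The scheme is *successful* if $N_F<\infty$ a.s. for every $F$. In that case

$$X_F=\big(\Phi^1\circ\dots\circ\Phi^{N_F}(\eta)\big)_F$$

does not depend on $\eta$. It is an exact sample from the unique invariant measure $\mu$ on $F$ (Section 2.4).

The algorithm reads $W^n$ only on the balls $B(j,R^n_j)$, $j\in D_{n-1}$. For $F=\{i\}$, the *coding radius* $R^*_i$ is the least $r$ such that all these balls lie in $B(i,r)$. An equivariant successful scheme therefore exhibits $\mu$ as a *finitary factor of an i.i.d. field*: each $X_i$ is determined, equivariantly, by the i.i.d. variables in an a.s. finite ball.

**Theorem 1.** *Assume $m_d<\infty$.*

**(a)** *A successful scheme exists if and only if the system is uniformly ergodic.*

**(b)** *Suppose the system is translation invariant and exponentially ergodic. For every $\varepsilon>0$, some $P_T$ has an equivariant Kalikow decomposition with $\mathbb P(K_0=-1)\ge1-\varepsilon$. There is an equivariant successful scheme, so $\mu$ is a finitary factor of an i.i.d. field.*

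*Assume now that $m_p<\infty$ for some $p>d$.*

**(c)** *The system is exponentially ergodic if and only if some scheme satisfies $\mathbb P(\tau_F>t)\le C|F|e^{-ct}$ for all $F$ and $t$. The scheme can be chosen so that also $\mathbb P(R^*_i>r)\le Cr^{-c}$.*

**(d)** *Under Dobrushin's condition, for every $\theta\in(0,1)$ some $P_T$ has a Kalikow decomposition satisfying the high-noise condition*

$$\sup_i\sum_{k\ge0}|B_k|\,\mathbb P(K_i=k)\le\theta .$$

*The scheme that repeats it has $\mathbb P(N_F>n)\le|F|\theta^n$, reads $O(|F|)$ variables on average, and has $\sup_i\mathbb E(R_i^*)^p<\infty$. If the ranges are bounded, $R_i^*$ has exponential tails.*

*In (c) and (d) the schemes are equivariant when the system is translation invariant.*

Part (a) is an analogue, for infinite systems, of the Foss–Tweedie theorem for Markov chains [FT].

**Corollary 2.** *Parts (a) and (c) hold for finite range PCA in every dimension. In particular, the invariant measure of every translation invariant, exponentially ergodic, finite range PCA is a finitary factor of an i.i.d. field. If $A$ is finite, the i.i.d. field can be taken finite-valued.*

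For Gibbs measures we also remove the moment assumption. Let $\varrho$ be an a priori probability on $A$. Let $(U_X)$ be a translation invariant potential with $\sum_{X\ni0}|X|\,\|U_X\|_\infty<\infty$, and put $J(j)=\sum_{X\ni0,j}\|U_X\|_\infty$. Dobrushin's condition now refers to the single-site conditional laws.

**Theorem 3.** *Under Dobrushin's condition, the Gibbs measure is a finitary factor of an i.i.d. field. If $\sum_{|j|>r}J(j)=O(r^{-s})$ for some $s>0$, the coding radius has tail $O(r^{-s})$.*

*For the zero-field ferromagnetic Ising model with couplings $\|j\|_2^{-\alpha}$, there is a finitary coding with tail $O(r^{d-\alpha})$ for all $\alpha>d$ and all $\beta<\beta_c$.*

Thus the bound of [F] holds for all $\alpha>d$, for continuous spins, and in the whole Dobrushin region.

**Example.** Let $A=\mathbb R/\mathbb Z$. Let $g$ be a Lipschitz probability density on $A$ with $g(0)=0$ and $\int|g-1|\le\frac12$. Take

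$$\kappa_i(\eta,da)=g\Big(a-\eta_{i+e_1}-\sum_j\beta_j\sin2\pi\eta_{i+j}\Big)\,da,$$

with $\sum|j|^p|\beta_j|<\infty$ for some $p>d$. The decomposition of [GGLO] has $m_p<\infty$, and $\sum_j\Gamma_{ij}\le\frac12+C_g\sum|\beta_j|$. So all of Theorem 1 applies when $\sum|\beta_j|$ is small. However, no nonzero measure lies below all the $\kappa_i(\eta,\cdot)$. Hence every decomposition of the rates has $\lambda_i(-1)=0$, and (HN) fails for every choice of neighbourhoods.

**Scope.** Cost in (d) counts random variables, not arithmetic operations. Parts (c) and (d) use slightly more integrability than (HN) provides. Unlike Bérard's one-dimensional flow, the schemes in (a)–(c) use time steps of varying length.

## 2. Tools

All spaces are standard Borel. Densities, conditional laws, and representations of kernels as functions of a uniform variable can therefore be chosen jointly measurable in their parameters. We use this without further comment.

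### 2.1 Chains

A *chain* in a time interval $I$ is a sequence of sites $i_0,\dots,i_n$, $n\ge0$, together with updates at $i_0,\dots,i_{n-1}$. The update times must lie in $I$ and decrease strictly, and $i_l$ must belong to the ball of the update at $i_{l-1}$. The *displacement* of the chain is $|i_n-i_0|$.

Let $\mathcal A_T(i)$ be the set of endpoints of chains in $(0,T]$ starting from $i$, and let $\rho_T(i)$ be their largest displacement. By the Mecke formula,

$$\mathbb E\,\#\{n\text{-step chains in }(0,T]\text{ from }i\}\le (m_dT)^n/n!. \tag{1}$$

So $\mathbb E|\mathcal A_T(i)|\le e^{m_dT}$. The colour of $i$ at time $T$ is a function of the finitely many updates on these chains and of the initial colours on $\mathcal A_T(i)$. This defines the process. It also shows that $P_Tf$ is a uniform limit of local functions whenever $f$ is bounded and local.

**Lemma 4.** *Let $p>d$, $m_p<\infty$, $T\ge1$ and $1\le q<p$. Then $\mathbb E\rho_T(i)^q\le C(m_pT)^C$, with $C=C(d,p,q)$. Moreover $\sup_i\mathbb E\rho_T(i)^p<\infty$.*

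*Proof.* Put $\Theta=m_pT$ and $x=\mathbb E|\mathcal A_T(i)|\in[1,\infty)$. Among chains from $i$, let $N$ be the largest number of steps and $k^*$ the largest range used. Then $\rho_T(i)\le Nk^*$. By (1), $\|N\|_s\le C_s\Theta$ for every finite $s$.

An update at $(j,t)$ lies on a chain from $i$ exactly when $j$ is the endpoint of a chain from $i$ in $(t,T]$. The Mecke formula thus gives $\mathbb E(k^*)^p\le\Theta x$. By Hölder's inequality,

$$\|\rho_T(i)\|_q\le C\Theta(\Theta x)^{1/p}.$$

Taking $q=d$ gives $x\le\mathbb E(2\rho_T(i)+1)^d\le C\Theta^{2d}x^{d/p}$. Since $d<p$, we get $x\le C\Theta^C$, and the first claim follows.

Let $k_n^*$ be the largest range used at step $n$ of a chain from $i$. As in (1), $\mathbb E(k_n^*)^p\le\Theta^n/n!$. Hence $\|\rho_T(i)\|_p\le\sum_n(\Theta^n/n!)^{1/p}<\infty$. ∎

### 2.2 A random partition

We use the partition of [CKR]. Give the sites i.i.d. uniform labels, and let $c(i)$ be the site with the smallest label in $B(i,L)$. The level sets of $c$ are the *cells* of the *random $L$-partition*.

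Each cell lies in a ball of radius $L$. The cell of $i$ is determined by the labels in $B(i,3L)$. Moreover,

$$\mathbb P\big(B(i,s)\text{ is not contained in one cell}\big)\le 2ds/L. \tag{2}$$

Indeed, for $s\le L$, the map $c$ is constant on $B(i,s)$ if the smallest label of $B(i,L+s)$ lies in $B(i,L-s)$. This event has probability $|B_{L-s}|/|B_{L+s}|\ge1-2ds/L$.

### 2.3 From pairs of initial states to all initial states

The next lemma is a quantitative form of the classical passage from uniform ergodicity to Doeblin's condition. Its constants do not depend on the size of the state spaces.

**Lemma 5.** *Let $Q_1,Q_2$ be composable sub-Markov kernels, and let $\pi_1,\pi_2$ be probabilities on their target spaces. Suppose $Q_a(x,\cdot)\wedge\pi_a$ has mass at least $1-\varepsilon_a$, for all $x$ and $a=1,2$. Then there is a probability $\nu$ such that*

$$Q_1Q_2(x,\cdot)\ge(1-\varepsilon_1-\varepsilon_2)^+\,\nu\qquad\text{for all }x.$$

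*Proof.* Let $f_a(x,\cdot)\in[0,1]$ be the density of $Q_a(x,\cdot)\wedge\pi_a$ with respect to $\pi_a$. Since $uv\ge v-(1-u)$ on $[0,1]^2$,

$$\int f_1(x,y)f_2(y,z)\,\pi_1(dy)\ge\Big(\int f_2(y,z)\,\pi_1(dy)-\varepsilon_1\Big)^+.$$

The left side is the $\pi_2$-density of a measure below $Q_1Q_2(x,\cdot)$. The right side does not depend on $x$, and its $\pi_2$-integral is at least $1-\varepsilon_2-\varepsilon_1$. ∎

We combine this with the usual *splitting* construction. Suppose we must sample $\omega$ from a law that may depend on a parameter $x$. Suppose some statistic $\psi(x,\omega)$ has law at least $s\nu$ for every $x$. Proceed as follows.

1. Toss a coin with success probability $s$.
2. Draw $z$ from $\nu$ on success, and from the normalised residual law otherwise.
3. Draw $\omega$ from its conditional law given $\psi(x,\omega)=z$.

For each $x$, the output $\omega$ has the required law and $\psi(x,\omega)=z$ a.s. The coin does not depend on $x$, and on success neither does $z$.

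### 2.4 Schemes

Put $s_n=T_1+\dots+T_n$. The configuration $\Phi^1\circ\dots\circ\Phi^n(\eta)$ has law $P_{s_n}(\eta,\cdot)$. For $n\ge N_F$, its restriction to $F$ depends neither on $\eta$ nor on $n$. For $t\ge s_n$, the measure $P_t(\eta,\cdot)$ is a mixture of the measures $P_{s_n}(\zeta,\cdot)$. Hence

$$\delta_t(F)\le\mathbb P(\tau_F>t). \tag{3}$$

If the scheme is successful and $\mu$ is the law of $X$, the same bound holds for $\|P_t(\eta,\cdot)|_F-\mu|_F\|$. For bounded local $f$ we then get $\mu(P_sf)=\lim_tP_{t+s}f(\eta)=\mu(f)$. So $\mu$ is invariant, and it is the only invariant probability.

**Lemma 6.** *Suppose that, for every finite $F$ and every $\varepsilon>0$, some $P_T$ with $T\ge1$ has a decomposition with $\mathbb P(K_i=-1\ \forall i\in F)\ge1-\varepsilon$. Then some sequence of these decompositions is a successful scheme.*

*Proof.* Suppose the first $n-1$ decompositions have been chosen. Choose a finite set $F_n$ that contains $D_{n-1}$ with probability at least $1-1/n$, for the sketch started from $B_n$. Choose the $n$th decomposition for $F_n$ and $\varepsilon=1/n$. Then $\mathbb P(N_{B_n}>n)\le2/n$. Since $N_F$ is monotone in $F$, the scheme is successful. ∎

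Composing couplings on increasing scales is an idea used for Markov random fields in [S].

## 3. Decomposing the semigroup

In each cell of a partition, we first draw the final colours of a core. We then draw the updates conditionally on producing those colours.

**Proposition 7.** *Assume $m_d<\infty$. Let $\mathcal Z$ be the random $L$-partition, or a deterministic partition into cells of diameter at most $2L$. Let $S_1,S_2\ge1$, $T=S_1+S_2$, $I_1=(0,S_1]$ and $I_2=(S_1,T]$. To each possible cell $Z$ assign sets $Z^2\subset Z^1\subset Z^0\subset Z$, and put*

$$\varepsilon_a(Z)=\delta_{S_a}(Z^a)+\mathbb P\big(\text{some chain in }I_a\text{ from }Z^a\text{ leaves }Z^{a-1}\big),\quad a=1,2,$$

$$\varepsilon_0(Z)=\mathbb P\big(\text{some update in }Z^0\times(0,T]\text{ has a ball not contained in }Z\big).$$

*Then $P_T$ has a Kalikow decomposition such that, for each cell $Z$,*

$$\mathbb P\big(K_i=-1\ \forall i\in Z^2\mid\mathcal Z\big)\ge1-\varepsilon_0(Z)-\varepsilon_1(Z)-\varepsilon_2(Z).$$

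*If $m_p<\infty$ for some $p>d$, then also $\sup_i\mathbb E|B(i,R_i)|\le C(LT)^C$.*

*Proof.* Let $W_i$ encode the label of $i$, its Poisson updates in $(0,T]$, and extra uniform variables. Each cell uses the extra variables of its lexicographically first site. Condition on $\mathcal Z$.

Call an update *internal* if its ball lies in the cell of its site, and *external* otherwise. The internal updates $\omega_Z$ of the different cells and the external updates are mutually independent.

*Step 1: minorisation in a cell.* Let $G_a$ be the event that every chain of internal updates in $I_a$ from $Z^a$ stays in $Z^{a-1}$. Run only the internal updates during $I_a$. On $G_a$, the final colours on $Z^a$ depend on the starting colours only through their restriction $x$ to $Z^{a-1}$. Define the sub-Markov kernel

$$Q_a(x,\cdot)=\mathbb P(G_a,\ \text{final colours on }Z^a\in\cdot).$$

Let $G_a'\subset G_a$ be the event that all chains in $I_a$ from $Z^a$, internal or not, stay in $Z^{a-1}$. On $G_a'$ these chains use only internal updates. So the internal dynamics and the true dynamics give the same colours on $Z^a$.

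Fix a configuration $\eta^0$ and let $\pi_a=P_{S_a}(\eta^0,\cdot)|_{Z^a}$. It follows that $Q_a(x,\cdot)\wedge\pi_a$ has mass at least $1-\varepsilon_a(Z)$. Lemma 5 gives

$$Q_1Q_2(x,\cdot)\ge\big(1-\varepsilon_1(Z)-\varepsilon_2(Z)\big)^+\nu_Z .$$

On $G_1\cap G_2$, let $\psi(\eta_Z,\omega_Z)$ be the colours on $Z^2$ at time $T$ under the internal dynamics started from $\eta_Z$. Off this event, let it be a cemetery symbol. By independence of the two time intervals, its law restricted to $A^{Z^2}$ is $Q_1Q_2(\eta_{Z^0},\cdot)$.

Sample $\omega_Z$ afresh by splitting with respect to $\psi$, and call the result $\omega_Z^\eta$. On success, denote the value drawn from $\nu_Z$ by $Y_Z$.

*Step 2: the map.* Call $Z$ *good* if its coin succeeds and no external update occurs in $Z^0$. This has probability at least $1-\varepsilon_0(Z)-\varepsilon_1(Z)-\varepsilon_2(Z)$.

If $i\in Z^2$ for a good cell $Z$, set $\Phi(\eta,W)_i=Y_Z(i)$ and $K_i=-1$. At every other site, let $\Phi(\eta,W)_i$ be the colour at time $T$ obtained from $\eta$ by running the external updates together with all the $\omega_Z^\eta$. Simultaneous updates at one site have probability zero for each $\eta$; resolve them by a fixed rule.

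For fixed $\eta$, this combined family of updates has the original Poisson law. In a good cell, a.s. $\psi(\eta_Z,\omega_Z^\eta)=Y_Z$, and in particular $G_1\cap G_2$ holds. Internal chains from $Z^2$ then stay in $Z^0$, where there is no external update. So every chain from $Z^2$ is internal, and the combined updates also produce $Y_Z$ on $Z^2$. Therefore $\Phi(\eta,W)$ has law $P_T(\eta,\cdot)$.

*Step 3: locality, uniformly in $\eta$.* Let $\rho_T^+$ be defined like $\rho_T$, from the original Poisson updates with every range $k$ enlarged to $k+2L$. The enlarged ranges have moments at most $(4L+1)^sm_s$ for each $s$. Hence

$$\bar K_i=2L+\max_{j\in B(i,2L)}\rho_T^+(j)$$

is a.s. finite.

Consider a chain from $i$ made of external updates and arbitrary internal ones. Its first external update is in the cell of $i$. Each later external update is in a cell meeting the ball of the preceding one. Thus its external updates form a chain for the enlarged ranges, and every cell it visits lies in $B(i,\bar K_i)$.

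Set $K_i=\bar K_i$ wherever $K_i$ is not yet defined, and set $R_i=\bar K_i+3L$ everywhere. The event $\{\bar K_i\le s\}$ depends only on the updates in $B(i,s)$. So properties 2 and 3 of the definition hold. The moment bound follows from Lemma 4 applied to the enlarged ranges. ∎

Define

$$\chi(L,r,S)=\sup_j\mathbb P\big(\text{some chain in }(0,S]\text{ from }B(j,L)\text{ has displacement}>r\big).$$

Apply Proposition 7 to the random $L$-partition, with $S_1=S_2=S$ and $Z^a=\{i:B(i,(a+1)r)\subset Z\}$. A chain from $Z^a$ to the complement of $Z^{a-1}$ has displacement greater than $r$. An external update in $Z^0$ has range greater than $r$. Using (2), we obtain a decomposition of $P_{2S}$ with

$$\mathbb P(K_i\ge0)\le \frac{6dr}{L}+2\sup_j\delta_S(B(j,L))+4\chi(L,r,S). \tag{4}$$

If the system is translation invariant, we make the choices in Step 1 once for each translation class of cells. The decomposition is then equivariant.

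## 4. Proof of Theorem 1(a)–(c) and Corollary 2

### Proof of (a)

Necessity follows from (3). For sufficiency, fix $F$ and $\varepsilon$, and put $Z^2=F$. Choose, in this order:

* $S_2$, and then a finite $Z^1\supset Z^2$, so that $\varepsilon_2\le\varepsilon/3$;
* $S_1$, and then a finite $Z^0\supset Z^1$, so that $\varepsilon_1\le\varepsilon/3$;
* a finite $Z\supset Z^0$ so that $\varepsilon_0\le\varepsilon/3$.

Uniform ergodicity and (1) allow these choices. Apply Proposition 7 to the partition into $Z$ and singletons, assigning empty sets to the singletons. Lemma 6 concludes the proof. ∎

### Proof of (b)

We need a box of side $L$ to have few long chains during a time of order $\log L$. Under $m_d<\infty$ alone, we prove this along a subsequence of scales. The argument adapts to space-time Gouéré's renormalisation for the Boolean model [Go].

Let $E(z,r,I)$ be the event that some chain in $I$ starts in $B(z,r)$ and leaves $B(z,2r)$. Stopping the chain at its first exit shows that this event depends only on the updates in $B(z,2r)$. Put $\phi_n(t)=\mathbb P\big(E(0,60^n,(0,t])\big)$.

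**Lemma 8.** *For a translation invariant system with $m_d<\infty$, there is a summable sequence $(b_n)$ such that $\phi_n(t)\le Ctb_n$ for all $n$ and $t$.*

*Proof.* Let $n\ge1$ and $r=60^{n-1}$. Put $a_n=r^d\sum_{k>r}\lambda(k)$, and $a_0=1$. Since $m_d<\infty$, we have $\sum a_n<\infty$.

Except on an event of probability at most $Cta_n$, all updates in $B_{120r}\times(0,t]$ have range at most $r$. Assume this, and consider a chain from $B_{60r}$, stopped on first leaving $B_{120r}$.

For $l=1,\dots,6$, let $x_l$ be its first site with $|x_l|>(60+10l)r$. Then $|x_l|\le(61+10l)r$. Choose $z_l\in r\mathbb Z^d$ within distance $r$ of $x_l$. The balls $B(z_l,2r)$ are disjoint, and the part of the chain from $x_l$ to $x_{l+1}$ leaves $B(z_l,2r)$.

These five parts occupy disjoint time intervals, so at least two of them last at most $t/4$. Each of these two lies within $(0,t/2]$, $(t/4,3t/4]$ or $(t/2,t]$. Thus two events $E(z,r,I)$ occur, with disjoint balls and with $|I|=t/2$. Such events are independent, and the number of possible pairs is bounded in terms of $d$. Hence, for some $C_1=C_1(d)\ge1$,

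$$\phi_n(t)\le C_1\phi_{n-1}(t/2)^2+C_1ta_n,\qquad \phi_0(t)\le C_1t.$$

Let $b_0=1$ and $b_n=a_n+b_{n-1}/2$, so that $\sum b_n=2\sum a_n<\infty$. We show by induction that $\phi_n(t)\le C_1tb_n$ whenever $C_1^2tb_n\le1$. Put $y=tb_{n-1}/2\le C_1^{-2}$. The induction hypothesis at time $t/2$ gives

$$\phi_n(t)\le C_1^3y^2+C_1ta_n\le C_1y+C_1ta_n=C_1tb_n.$$

Consequently $\phi_n(t)\le C_1^2tb_n$ in all cases. ∎

Fix an integer $M$. In (4) take $L=M60^n$, $r=3\cdot60^n$ and $S=C_0n$. If $C_0$ is large, exponential ergodicity gives $\delta_S(B_L)\to0$ as $n\to\infty$. Covering $B_L$ by $(2M+1)^d$ balls of radius $60^n$ gives

$$\chi(L,r,S)\le(2M+1)^d\phi_n(S)\le C_M\,nb_n .$$

Since $(b_n)$ is summable, $\liminf nb_n=0$. So the lower limit of the right side of (4) is at most $18d/M$.

As $M$ is arbitrary, this proves the first assertion of (b). A union bound over $F$ and Lemma 6 give the equivariant successful scheme. ∎

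### Proof of (c)

One direction is (3). For the other, fix $q\in(d,p)$, and choose $\xi\in(0,\frac12)$ with $d-q(1-2\xi)\le-2\xi$.

For large $L$, take $r=\lceil L^{1-2\xi}\rceil$ and $S=\lceil C_0\log L\rceil$, with $C_0$ so large that $\sup_j\delta_S(B(j,L))\le1/L$. By Lemma 4 and Markov's inequality, $\chi(L,r,S)\le CL^dr^{-q}S^C$. So (4) and Proposition 7 give a constant $\ell$ such that, for all large $L$, the kernel $P_{2S}$ has a decomposition with

$$\sup_i\mathbb P(K_i\ge0)\le L^{-\xi},\qquad \sup_i\mathbb E|B(i,R_i)|\le L^{\ell}.$$

Use these decompositions at scales $L_{n+1}=L_n^M$, where $L_1$ is large and $M\ge1+2\ell/\xi$ is an integer. Since $D_{n-1}$ is independent of $W^n$,

$$\mathbb E|D_{n-1}|\le|F|(L_1\cdots L_{n-1})^{\ell}\le|F|L_n^{\xi/2},\qquad \mathbb P(N_F>n)\le|F|L_n^{-\xi/2}.$$

The numbers $\log L_n$ grow geometrically, so $s_{n+1}\le C\log L_n$. For $s_n\le t<s_{n+1}$ this gives $\mathbb P(\tau_F>t)\le|F|e^{-ct}$. Times $t<s_1$ are absorbed in the constant.

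For $F=\{i\}$, every scheme satisfies

$$R_i^*\le\sum_{n=1}^{N_F}\ \max_{j\in D_{n-1}}R_j^n. \tag{5}$$

The first $n$ terms have total expectation at most $2L_n^{\ell+1}$. Hence $\mathbb P(R_i^*>L_n^{\ell+2})\le 2L_n^{-1}+L_n^{-\xi/2}$. Since $L_{n+1}=L_n^M$, this is a power-law bound. ∎

### Proof of Corollary 2

A PCA has one update, of a fixed range $k$, at each site and each integer time. All updates read the preceding configuration. Thus $\rho_T\le kT$ and $\rho_T^+\le(k+2L)T$, and these bounds replace (1) and Lemma 4.

Apart from those two estimates, the proofs of Proposition 7, (a) and (c) use only time homogeneity and the independence of disjoint families of updates. They therefore apply with integer times.

The last assertion follows from [MS]: a finite-valued finitary factor of an i.i.d. field on $\mathbb Z^d$ is a finitary factor of a finite-valued i.i.d. field. ∎

## 5. Proof of Theorem 1(d)

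One partition leaves too many undetermined sites near cell boundaries. We use $h=d+1$ independent partitions, each treating what the previous ones left. Sampling space-time blocks in stages resembles the use of two kinds of trapezoids in [B].

### Step 1: regrouping

Merge all ranges $k\le k_0$ into the single range $k_0$, treating the original range as part of the mark $u$. This does not change the process, and $m_p$ stays finite. Let $\tilde\lambda_i$ be the new range distribution, and let $\Gamma^k_{ij}$ be the Dobrushin coefficients of the new kernel of range $k$.

For $j\in B(i,k_0)$ we have $\tilde\lambda_i(k_0)\Gamma_{ij}^{k_0}\le\Gamma_{ij}+\sum_{k>k_0}\lambda_i(k)$. Also $\sum_j\Gamma_{ij}^k\le|B_k|$. Therefore

$$\sum_k\tilde\lambda_i(k)\sum_j\Gamma^k_{ij}\le\sum_j\Gamma_{ij}+2m_p(2k_0+1)^{d-p},$$

where $m_p$ is the original moment. Fix $k_0$ so that the right side is at most some $\gamma<1$ for all $i$. From now on we use the new ranges.

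### Step 2: nodes and influences

Let $L$ be large, and put $S=(\log L)^2$, $t_a=2aS$ and $T=t_h$. The *skeleton* consists of the sites, times and ranges of the updates in $(0,T]$.

A *node* is either an update or an initial pair $(i,0)$. Its *value* is the colour it assigns, which is $\eta_i$ for $(i,0)$. The node $v_{i,t}$ *alive* at $(i,t)$ is the last node at $i$ with time at most $t$. The *parents* of an update are the nodes alive in its ball just before it. Given the skeleton, each update draws its value from its kernel applied to the values of its parents.

Set $e_s(v)=1$ if $v$ has time at most $s$. For a later update $v$ at $i$, with range $k$ and parents $(v_j)$, set

$$e_s(v)=\sum_j\Gamma^k_{ij}\,e_s(v_j).$$

Expand $e_s(v_{i,t})$ as a sum over paths of parents. By the Mecke formula, paths with $n$ updates in $(s,t]$ contribute at most $\gamma^ne^{-(t-s)}(t-s)^n/n!$ in expectation. The factor $e^{-(t-s)}$ is the probability that no other update interrupts the path. Thus

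$$\mathbb E\,e_s(v_{i,t})\le e^{-(1-\gamma)(t-s)}. \tag{6}$$

### Step 3: blocks

Take independent random $L$-partitions $\mathcal Z_1,\dots,\mathcal Z_h$. Condition on them and on the skeleton.

The *level* of a node is the least $a$ such that the node and all its ancestors lie in one cell of $\mathcal Z_a$. The level is $\infty$ if there is no such $a$. Initial nodes have level $1$, and a parent never has higher level than its child.

For $Z\in\mathcal Z_a$, the *block* $(a,Z)$ is the finite set of nodes of level $a$ in $Z$. The parents of its nodes lie in $Z$, and either belong to the block or have lower level.

We can therefore generate the values level by level. Given the lower levels, the blocks of one level are independent, and each is governed by the kernels of its own updates. Nodes of level $\infty$ are generated last, from their parents and their marks.

Call a node of finite level $a$ *late* if it is alive at some time in $[t_a,T]$.

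### Step 4: sampling one block

Fix a block $(a,Z)$ and the values at lower levels. Let $y$ be the values of the late lower-level parents of its nodes. Let $\sigma_t$ be the values of the nodes of the block that are alive at time $t$.

A lower-level parent of an update occurring after $t_{a-1}$ is late. So $(\sigma_t)_{t\ge t_{a-1}}$ is a time-inhomogeneous Markov chain whose transitions depend on the lower levels *only through $y$*.

Start two copies of this chain at a time $s\ge t_{a-1}$, from arbitrary states and with the same $y$. Couple each update optimally. By induction, the two values of a node $v$ differ with probability at most $e_s(v)$.

Apply Lemma 5 to the transitions over the two halves of $(t_{a-1},t_a]$. For $\pi_1,\pi_2$, take the laws obtained from fixed reference states. Whatever the value of $\sigma_{t_{a-1}}$, the law of $\sigma_{t_a}$ is then at least $(1-\varepsilon_{a,Z})^+\nu_y$, where

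$$\varepsilon_{a,Z}=\sum_{v\text{ alive at }t_a-S}e_{t_{a-1}}(v)+\sum_{v\text{ alive at }t_a}e_{t_a-S}(v).$$

Both sums run over nodes of the block. The number $\varepsilon_{a,Z}$ depends only on the skeleton and the partitions within $Z$.

Sample the block in three stages, with fresh uniform variables stored at the first site of $Z$.

1. Draw $\sigma_{t_a}$ by splitting, with success probability $(1-\varepsilon_{a,Z})^+$.
2. Generate the updates after $t_a$ forward in time, from $\sigma_{t_a}$ and $y$.
3. Draw the remaining nodes from their conditional law given $\sigma_{t_a}$, $\eta_Z$ and the values of all lower-level parents.

By the Markov property, this gives the correct law. The coin does not depend on $\eta$. On success, *the late values of the block depend on $\eta$ only through $y$*.

The kernels used depend on the skeleton and the partitions only through finite combinatorial data in $Z$. In the translation invariant case, we make the same choices for translated data.

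### Step 5: the decomposition

Let $\Phi(\eta,W)_i$ be the value of $v_{i,T}$. Then $\Phi(\eta,W)$ has law $P_T(\eta,\cdot)$. Since cells have diameter at most $2L$, induction on $a$ gives two facts about a node of finite level $a$ at a site $j$.

* Its value involves only initial colours and blocks within $B(j,2aL)$.
* If it is late, and all blocks whose cells meet $B(j,2aL)$ succeed, its value does not depend on $\eta$.

Write $\rho=\rho_T(i)$. Let $H_1$ be the event that $v_{i,T}$ has level $\infty$. Let $H_2$ be the event that some block whose cell meets $B(i,2hL)$ fails. Set

$$K_i=\begin{cases}\rho+2hL&\text{on }H_1\cup H_2,\\ -1&\text{otherwise,}\end{cases}\qquad R_i=\rho+(2h+5)L .$$

The ancestors of $v_{i,T}$ lie in $B(i,\rho)$, and $v_{i,T}$ is late if its level is finite. So the two facts give property 2 of the definition. The extra margin $5L$ determines all the cells involved, which gives property 3.

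Fix $q$ with $d<q<\min(p,d+1)$. By (2) and the independence of the partitions,

$$\mathbb P(H_1\mid\text{skeleton})\le\min(1,2d\rho/L)^{d+1}.$$

Treating $\rho\le L$ and $\rho>L$ separately, we get

$$\mathbb E\big[(\rho+L)^d\,\mathbf 1_{H_1}\big]\le CL^{d-q}\,\mathbb E\rho^q.$$

By (6), $\mathbb P(H_2)\le CL^de^{-(1-\gamma)S}$. By Lemma 4, $\mathbb E\rho^q\le C(\log L)^C$. Applying Hölder's inequality on $H_2$ now yields

$$\sup_i\mathbb E|B(i,K_i)|\le CL^{d-q}(\log L)^C+CL^d\Big(L^de^{-(1-\gamma)(\log L)^2}\Big)^{1-d/q}.$$

This tends to $0$. Fix $L$ so that it is at most $\theta$.

### Step 6: iteration

Repeat this decomposition independently. Then $\mathbb E|D_n|\le|F|\theta^n$, which bounds $\mathbb P(N_F>n)$.

By Lemma 4, $\sup_j\mathbb ER_j^p<\infty$. So the expected number of variables read is at most

$$\sum_{n\ge1}\mathbb E|D_{n-1}|\,\sup_j\mathbb E|B(j,R_j)|\le C|F|.$$

By (5) and Minkowski's inequality, $\|R_i^*\|_p\le\sum_{n\ge1}(C\theta^{n-1})^{1/p}<\infty$.

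If the ranges are bounded, (1) shows that $R_j$ has all exponential moments, uniformly in $j$. So for some $s>0$,

$$\theta'=\sup_j\mathbb E\big[|B(j,K_j)|\,e^{sR_j}\big]<1.$$

The radius $R_i^*$ is at most the largest sum of the radii $R^n_j$ along a path in the sketch. Summing over such paths gives $\mathbb Ee^{sR_i^*}\le\sum_{n\ge0}(\theta')^n\sup_j\mathbb Ee^{sR_j}<\infty$. ∎

## 6. Proof of Theorem 3

We sample each spin once, in a uniformly random order, from its conditional law given the earlier spins. Conditional marginals are also the basis of [AJ], and we track uncertainty as in bounding chains [H]. The random order supplies a factor $1/n!$ that replaces subcriticality.

### Summable influences

For finite $\Lambda\not\ni i$, let $f_i(\cdot\mid\eta_\Lambda)$ be the $\varrho$-density of the spin at $i$ under the Gibbs measure $\mu$, given the spins $\eta_\Lambda$. We need only a uniform bound $f_i\le H$ and a summable $w\ge0$ such that

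$$\sup_a\big|f_i(a\mid\eta_\Lambda)-f_i(a\mid\zeta_{\Lambda'})\big|\le\sum_{j\in D}w(j-i), \tag{7}$$

where $D=(\Lambda\triangle\Lambda')\cup\{j\in\Lambda\cap\Lambda':\eta_j\ne\zeta_j\}$.

Write $\bar u(r)=\sum_{|j|>r}u(j)$. For nonnegative summable functions $u_1,\dots,u_n$,

$$\overline{u_1*\dots*u_n}(r)\le\sum_l\bar u_l(r/n)\prod_{l'\ne l}\|u_{l'}\|_1. \tag{8}$$

*The Dobrushin case.* The single-site conditional density $g_i(a\mid\sigma)$ is bounded. Its oscillation in $\sigma_j$ is at most $CJ(j-i)$, uniformly in $a$. In particular, $\Gamma(j):=\Gamma_{0j}\le CJ(j)$.

Conditioning on $\eta_\Lambda$ amounts to replacing the a priori measure at each $j\in\Lambda$ by $\delta_{\eta_j}$. This does not increase the Dobrushin matrix. We take $f_i(a\mid\eta_\Lambda)$ to be the mean of $g_i(a\mid\cdot)$ under the resulting Gibbs measure.

We use Dobrushin's comparison theorem [Ge, Theorem 8.20] in the following form. Suppose two quasilocal specifications have Dobrushin matrices at most $\Gamma$ and the same single-site kernels outside $D$. Then the means of a bounded quasilocal function $\varphi$ under their Gibbs measures differ by at most

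$$\sum_l\operatorname{osc}_l(\varphi)\sum_{j\in D}\sum_{n\ge0}(\Gamma^n)_{lj}.$$

This gives (7) with $w=CJ*\sum_{n\ge0}\Gamma^{*n}$, which is summable. Since $\|\Gamma\|_1<1$, (8) shows that $\bar J(r)=O(r^{-s})$ implies $\bar w(r)=O(r^{-s})$.

*The ferromagnetic case.* Ding, Song and Sun [DSS] prove that, in a finite ferromagnetic Ising model,

$$\langle\sigma_i\rangle_{g+h}-\langle\sigma_i\rangle_{g-h}\le\langle\sigma_i\rangle_h-\langle\sigma_i\rangle_{-h}.$$

Here $g$ and $h\ge0$ are external fields, which may be infinite but not at the same site.

Let $g$ encode the conditioning away from $j$, and let $h=\infty\cdot\mathbf 1_{\{j\}}$. Pass to infinite volume. Flipping the conditioned spin at $j$ then changes the conditional mean of $\sigma_i$ by at most $2\langle\sigma_i\sigma_j\rangle$. Removing the conditioning at $j$ averages the two cases, so it obeys the same bound.

Changing one site at a time gives (7) with $w(j)=2\langle\sigma_0\sigma_j\rangle$. For $\beta<\beta_c$, we have $\langle\sigma_0\sigma_j\rangle=O(|j|^{-\alpha})$, by a theorem of Newman and Spohn; see [A]. So $\bar w(r)=O(r^{d-\alpha})$.

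### The coding

Give each site $i$ a uniform time $t_i\in[0,1]$ and an i.i.d. sequence of proposals $(a_n,u_n)$ with law $\varrho\otimes\mathrm{Unif}[0,H]$. All these variables are independent.

For finite $V$, visit the sites of $V$ in order of increasing time. At site $i$, let $f$ be the density $f_i$ given the spins already chosen. Let $X_i^V$ be the first $a_n$ with $u_n\le f(a_n)$. Then $X^V$ has law $\mu|_V$.

In the same order, declare each site *safe* or *unsafe*. Put

$$\Delta_i=\sum_{j\notin V}w(j-i)+\sum_{j\in V,\ t_j<t_i,\ j\text{ unsafe}}w(j-i).$$

The site $i$ is safe if $|u_n-f(a_n)|>\Delta_i$ for all its proposals up to and including the accepted one. Safety depends only on the variables in $V$. By (7) and induction, a safe site satisfies $X_i^{V'}=X_i^V$ for every finite $V'\supset V$, whatever the variables outside $V$.

Condition on the times and on the proposals of the earlier sites. Each proposal at $i$ is accepted with probability $1/H$, and violates the safety inequality with probability at most $2\Delta_i/H$. So $i$ is unsafe with probability at most

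$$\sum_{n\ge1}(1-1/H)^{n-1}\,\frac{2\Delta_i}{H}=2\Delta_i.$$

Hence $z_i=\mathbb P(i\text{ unsafe}\mid\text{times})$ satisfies

$$z_i\le2\sum_{j\notin V}w(j-i)+2\sum_{j\in V,\ t_j<t_i}w(j-i)\,z_j .$$

Take $V=B_r$ and iterate from $i_0=0$. This bounds $z_0$ by a sum over paths $i_0,\dots,i_{n-1}\in V$, $i_n\notin V$, with $t_{i_0}>\dots>t_{i_{n-1}}$. Each path has weight $\prod_l2w(i_l-i_{l-1})$, and its times are so ordered with probability at most $1/n!$. Using (8),

$$\mathbb P(0\text{ is unsafe in }B_r)\le\sum_{n\ge1}\frac{2^n}{n!}\,n\,\|w\|_1^{n-1}\,\bar w(r/n).$$

This tends to $0$ by dominated convergence. It is $O(r^{-s})$ if $\bar w(r)=O(r^{-s})$.

Thus a.s. every site is safe in some ball around it, and $X_i=\lim_{V\uparrow\mathbb Z^d}X_i^V$ exists as an eventually constant limit. The field $X$ has law $\mu$ and is an equivariant function of the i.i.d. variables. Its coding radius at $0$ is at most $r$ whenever $0$ is safe in $B_r$. ∎
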